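# From Crow instability to vortex rings in trapped Bose-Einstein condensates: a proof at weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Crow instability breaks a vortex dipole into vortex rings in a weakly interacting, harmonically trapped condensate. We construct solutions of the three-dimensional Gross-Pitaevskii equation that converge to a stationary dipole in the distant past, and follow them through reconnection. In a waveguide this is done for an explicit range of dipoles and wavelengths. In a cigar-shaped trap, for dipoles with sufficiently elongated cores, the rings pinch off from the ends inward and the trap aspect ratio fixes their number. The leading-order growth rate is obtained in closed form.

---

The two vortices trailing an aircraft do not stay straight. Each strains the other, a symmetric undulation grows, and the pair links up into a row of rings [1,2]. Crow's theory explains the initial growth. The linking is a separate, nonlinear problem, because it happens only after the vortices have moved a distance comparable to their separation.

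In Bose-Einstein condensates, where vortex dipoles have been created and tracked [3,4], both stages are governed by the Gross-Pitaevskii equation. For a uniform condensate, Kuznetsov and Rasmussen derived the long-wave instability [5], and Berloff and Roberts computed the growth rates and the decay into rings [6]. Simula found the same decay numerically in an elongated trap [7], and simulations now cover Fermi and dipolar superfluids [8,9]. Rigorous results treat the two stages separately. Lin, Wang and Zeng proved transverse instability of planar travelling waves in a uniform medium and built their local unstable manifolds, without following the vortices to reconnection [10]. Enciso and Peralta-Salas realized arbitrary reconnection patterns, but from specially designed data in a regime where the equation is effectively linear [11].

Here we join the two stages, in a trap. We prove that arbitrarily small perturbations of a stationary dipole grow, reconnect its lines and produce rings. We work near a degeneracy of the oscillator spectrum, a known way of building stationary dipoles and rings from a few modes [12–15]. The main new ingredient is a monotone quantity that controls the instability at finite amplitude.

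The condensate wavefunction obeys

$$
i\hbar\partial_t\phi=\Big(-\frac{\hbar^2\nabla^2}{2M}+V+\frac{4\pi\hbar^2a_s}{M}|\phi|^2\Big)\phi,\qquad a_s>0. \tag{1}
$$

In the *waveguide*, $V=M(\omega_x^2x^2+\omega_y^2y^2)/2$ and $\phi$ has period $2\pi/k$ in $z$. In the *cigar*, $V$ also contains $M\omega_z^2z^2/2$.

We measure time in units of $1/\omega_x$, each trapped coordinate in its own oscillator length, and the periodic coordinate in units of $1/k$. We normalize $\phi$ to one (per period in the waveguide) and drop the zero-point energy. Then

$$
i\partial_t\phi=\hat H\phi+\epsilon f(\phi),\qquad
\hat H=\hat n_x+\Omega_y\hat n_y+\Omega_z\hat n_z,\qquad
f(\phi)=\frac{64|\phi|^2\phi}{\int G^4}. \tag{2}
$$

Here $G$ is the normalized noninteracting ground state, and $g=64\epsilon$ is its mean-field shift in units of $\hbar\omega_x$. The $\hat n_j$ are number operators and $\Omega_j=\omega_j/\omega_x$, except that in the waveguide $\hat n_z=-\partial_z^2$ and $\Omega_z=\hbar k^2/2M\omega_x$.

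With the normalized Hermite polynomials $h_j=H_j/\sqrt{2^jj!}$, define three modes

$$
e_A=h_2(x)G,\qquad e_B=h_1(y)G,\qquad e_C=h(z)G .
$$

In the waveguide we take $h=\sqrt2\cos z$ and set $n=J=1$. In the cigar we take $h=h_n$ with $n\ge3$ odd and set $J=4^{-n}\binom{2n}{n}$. The three energies are $2$, $\Omega_y$ and $n\Omega_z$. We parametrize their detunings by $p\in(0,1)$ and $\Delta\in\mathbb R$:

$$
\Omega_y=2-\epsilon(36-65p),\qquad
n\Omega_z=2+\epsilon\,[\Delta+12+29p-16J(4-p)]. \tag{3}
$$

Thus $p$ selects the dipole, and $\Delta$ selects the wavelength or the axial frequency. Put

$$
\kappa=8J(4-7p),\qquad a=\kappa-\Delta,\qquad c=\kappa+\Delta,\qquad \sigma_0=\sqrt{ac}. \tag{4}
$$

By the *vortex set* we mean the zero set of $\phi$ in a box, which includes all $z$ in the waveguide. The box can be chosen to contain any given bounded set. It is fixed, along with $p$, $\Delta$ and $n$, before $\epsilon$ is taken small.

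**Theorem.** *Let $|\Delta|<|\kappa|$ and let $\epsilon>0$ be sufficiently small.*

*(i) In both traps, Eq. (2) has a stationary state $e^{-i\mu t}\phi_\epsilon$ with*

$$
\phi_\epsilon=\sqrt p\,e_A+i\sqrt{1-p}\,e_B+O(\epsilon).
$$

*Its vortex set is two antiparallel lines near $x=\pm1/\sqrt2$, $y=0$. It has a real unstable eigenvalue $\epsilon\sigma$ with $\sigma=\sigma_0+O(\epsilon)$. There is an exact solution with $e^{i\mu t}\phi=\phi_\epsilon+O(e^{\epsilon\sigma t})$ as $t\to-\infty$, whose $e_C$ amplitude grows to a size independent of $\epsilon$.*

*(ii) In the waveguide, suppose that*

$$
0<a\le38-86p. \tag{5}
$$

*Then the two lines of this solution reconnect. At some time $T/\epsilon$, with $T$ independent of $\epsilon$, its vortex set is a chain of disjoint rings, one per period.*

*(iii) In the cigar, fix $n$ and $|\Delta|<32J$, and let $p$ be sufficiently small. Then, up to some time $T/\epsilon$, this solution undergoes exactly $(n-1)/2$ reconnections. They occur one at a time, alternately on the two sides of the trap, moving inward. Each adds one closed ring, and at each the gap between the lines scales as $|t-t_i|^{1/2}$. The final vortex set consists of $(n-1)/2$ rings and one open arc that leaves the box.*

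Condition (5) allows every $p<19/43$. For $p\le1/5$ it includes $\Delta=0$, the fastest-growing wavelength of the band.

We first study the projection of Eq. (2) on the three modes, and afterwards prove that the full equation follows it. Write $\Psi_0=Ae_A+Be_B+Ce_C$ and $N_A=|A|^2$, and similarly $N_B$, $N_C$. A prime denotes the derivative in the slow time $\tau=\epsilon t$.

Averages with weight $G^4$ are

$$
\langle h_1^2\rangle=\tfrac12,\quad \langle h_1^4\rangle=\tfrac34,\quad \langle h_2^2\rangle=\tfrac38,\quad \langle h_2^4\rangle=\tfrac{41}{64},\quad \langle h^2\rangle=J.
$$

Overlaps with an odd number of factors $e_B$, or of $e_C$, vanish by symmetry. In a frame rotating at frequency $\Omega_y+\epsilon\nu$, the projected equations are $iA'=\partial\mathcal H/\partial\bar A-\nu A$, and likewise for $B$ and $C$, with

$$
\mathcal H=\delta_AN_A+\delta_CN_C+\tfrac{41}2N_A^2+24N_B^2+32\langle h^4\rangle N_C^2
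+12I_{AB}+24JI_{AC}+32JI_{BC}. \tag{6}
$$

Here $I_{AB}=2N_AN_B+\mathrm{Re}(A^2\bar B^2)$, and similarly for the other pairs. By Eq. (3), $\delta_A=36-65p$ and $\delta_C=\Delta+48-36p-16J(4-p)$. Both $\mathcal H$ and $N_A+N_B+N_C=1$ are conserved.

For $\nu=48-36p$, the dipole $(A,B,C)=(\sqrt p,\,i\sqrt{1-p},\,0)$ is an equilibrium. Its linearization $L_0$ is a real $6\times6$ matrix that splits into an $(A,B)$ block and a $C$ block.

On $C=0$, the dipole is a local minimum of $\mathcal H-\nu(N_A+N_B)$. Indeed, its relative phase minimizes $I_{AB}$, and the Hessian in the populations, $\begin{pmatrix}41&12\\12&48\end{pmatrix}$, is positive. The first block therefore has purely imaginary spectrum. With $C=u+iv$, the second block is

$$
u'=cv,\qquad v'=au. \tag{7}
$$

Hence $\sigma_0$ is simple and is the only eigenvalue of $L_0$ with positive real part. The *Crow orbit* is the solution that leaves the dipole with $u\sim\sqrt p\,e^{\sigma_0\tau}$. Its construction is included in the proof of Lemma 2.

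To see its vortices, remove a time-dependent overall phase so that $B=i\sqrt{N_B}$. Write $A=r+is$, $C=u+iv$ and $\rho=u/r$. Then $\Psi_0$ vanishes where

$$
h_2(x)+\rho h(z)=0,\qquad \sqrt{2N_B}\,y=-s\,h_2(x)-v\,h(z). \tag{8}
$$

In the waveguide the first equation is $2x^2=1-2\rho\cos z$. It describes two symmetrically bent lines for $0\le\rho<1/2$, and rings for $\rho>1/2$. The instability could in principle saturate before this threshold. The following lemma shows that it does not.

**Lemma 1.** *In the waveguide, assume (5). There is a time $T$ such that the Crow orbit has $\rho(T)>1/2$, and $r,u,N_B>0$ for all $\tau\le T$.*

*Proof.* Set $m=N_C$, $\eta=N_A-p$ and

$$
R+iF=\bar AC,\qquad\text{so that}\qquad R=ru+sv,\quad F=rv-su.
$$

In the waveguide $\langle h^4\rangle=3/2$ and $\delta_C=16-76p-a$. In our gauge,

$$
I_{AB}=N_B(N_A+2s^2),\qquad I_{BC}=N_B(m+2v^2),\qquad I_{AC}=3N_Am-2F^2.
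$$

The orbit has the energy of the dipole. With $N_B=1-N_A-m$, this reads

$$
\Phi+K=am, \tag{9}
$$

where

$$
\Phi=\tfrac{65}2\eta^2+76\eta m+40m^2=\tfrac12(5\eta+4m)(13\eta+20m),\qquad
K=N_B(24s^2+64v^2)-48F^2.
$$

The equations of motion, before fixing the gauge, are

$$
\begin{aligned}
iA'&=(\delta_A-\nu+41N_A+24N_B+48m)A+(12B^2+24C^2)\bar A,\\
iC'&=(\delta_C-\nu+48N_A+64N_B+96m)C+(24A^2+32B^2)\bar C .
\end{aligned}
$$

Since $F$ is gauge invariant, we may differentiate it with these and then put $B^2=-N_B$. This gives

$$
F'=PR-40N_B\,sv,\qquad P=a-11\eta-4m. \tag{10}
$$

Let $\mathcal T$ be the set of points satisfying Eq. (9) and

$$
m>0,\qquad r\ge2|u|,\qquad m\le N_A,\qquad 9N_A+4m\le4 .
$$

On $\mathcal T$ we have $m\le4/13$, $N_B\ge5N_A/4$ and $5/13\le N_B\le1-2m$. Condition (5) gives $p<4/9$ and $c=64-112p-a\ge26(1-p)>14$. By the Cauchy-Schwarz inequality,

$$
K\ge\Gamma\,(24s^2+64v^2),\qquad \Gamma=N_B-\tfrac34r^2-2u^2\ge N_B-\tfrac54N_A\ge0. \tag{11}
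$$

We prove four facts on $\mathcal T$.

(a) *$9N_A+4m<4$.* If equality held, then $\eta=q-4m/9$ with $q=4/9-p>0$. The arithmetic-geometric mean inequality would give

$$
\Phi=\tfrac{65}2q^2+\tfrac{424}9qm+\tfrac{1024}{81}m^2\ge87qm>am .
$$

This contradicts Eq. (9), because $K\ge0$.

(b) *$v^2<3u^2$.* Otherwise $v^2\ge3m/4$ and $u^2\le m/4$, so Eq. (11) gives $K\ge48m(1-\frac74N_A-\frac32m)$. Inserting this in Eq. (9) and minimizing over $\eta$,

$$
0\ge\tfrac{65}2\eta^2-8\eta m-32m^2+(48-84p-a)m\ge m\big(10+2p-\tfrac{65}2m\big)>0,
$$

a contradiction. In particular $u\ne0$ and $m<4u^2\le N_A$.

(c) *If $u>0$, then $R>0$.* Otherwise $|sv|\ge ru\ge2u^2$. Then $v\neq0$ and

$$
24s^2+64v^2\ge96u^4/v^2+64v^2\ge48m,
$$

where the last step is $6u^4-3u^2v^2+v^4\ge0$. Since $F^2\le N_Am$, we get $K\ge48m(N_B-N_A)$. Equation (9) now gives the contradiction

$$
0\ge\tfrac{65}2\eta^2-20\eta m-8m^2+(48-96p-a)m\ge m(10-10p-12m)>0 .
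$$

(d) *If $u>0$, then $F'\ge\frac72m\,ru$.* First, Eq. (9) gives

$$
P-\frac Km=\frac{65(\eta+m)^2+7m^2}{2m}\ge\frac72m. \tag{12}
$$

If $sv<0$, then (c) and Eqs. (10) and (12) give

$$
F'=PR+40N_B|sv|\ge\tfrac72m(R+|sv|)=\tfrac72m\,ru.
$$

If $sv\ge0$, use $K/m=a-\Phi/m$ to write

$$
\frac{u^2K}m=K-\frac{v^2K}m
=(24N_B-48u^2)s^2+\Big(64N_B-48r^2-a+\frac\Phi m\Big)v^2+96\,ru\,sv .
$$

The coefficient of $s^2$ is at least $24N_B-12N_A\ge\frac{72}5N_B$. The coefficient of $v^2$ is at least

$$
c+\frac{65\eta^2}{2m}-36\eta-24m\ge c-34m\ge7(1-2m)\ge7N_B .
$$

Since $2\sqrt{504/5}>20$, it follows that $u^2K/m\ge20N_Bsv$. Using $r\ge2u$, we obtain $40N_Bsv\le ruK/m$. Hence $F'\ge(P-K/m)ru$, and Eq. (12) proves (d).

For very negative $\tau$ the Crow orbit lies in $\mathcal T$ with $u>0$. It never reaches $m=0$, because $C=0$ is invariant. By (a) and (b), it can leave $\mathcal T$ only by violating $r\ge2u$, and $u$ stays positive until then.

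While the orbit is in $\mathcal T$, (b) and (d) give

$$
F'\ge7mu^2\ge\tfrac74m^2\ge F^4 .
$$

Thus $F$ increases strictly from $F(-\infty)=0$ and is positive. If the orbit stayed in $\mathcal T$ forever, $F$ would diverge in finite time, whereas $|F|\le1$. It must therefore leave, at a point with $r=2u>0$. Suitable times $T$ occur arbitrarily soon afterwards. ∎

Next we pass to the full equation. Let $\mathcal D$ be the space of functions even in $x$, and also in $z$ in the waveguide, with norm

$$
\|\phi\|=\|(1+\hat n_x+\hat n_y+\hat n_z)^3\phi\|_{L^2}.
$$

This is a weighted Sobolev space of order six. It is closed under products, with $\|\phi\psi\|\le\text{const}\,\|\phi\|\|\psi\|$, and it embeds in $C^4$ [16]. All estimates below are in $\mathcal D$.

**Lemma 2.** *Let $|\Delta|<|\kappa|$, let $\Psi_0$ be the Crow orbit, and fix $T$. For small $\epsilon$ there are a stationary state $\phi_\epsilon$ and an eigenvalue $\epsilon\sigma$ as in (i). There is also a solution $e^{-i\mu t}\Psi(\epsilon t)$ of Eq. (2) with $\Psi=\phi_\epsilon+O(e^{\sigma\tau})$ as $\tau\to-\infty$ and*

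$$
\sup_{\tau\le T}\big(\|\Psi-\Psi_0\|+\|\Psi'-\Psi_0'\|\big)=O(\epsilon). \tag{13}
$$

*Proof.* Put $\Lambda=\hat H-\Omega_y$ and $\mu=\Omega_y+\epsilon\nu_\epsilon$. The equation becomes

$$
i\Psi'=\epsilon^{-1}\Lambda\Psi+f(\Psi)-\nu_\epsilon\Psi. \tag{14}
$$

Let $\Pi$ project on the three modes, and let $Q=1-\Pi$. On the range of $\Pi$ we have $\epsilon^{-1}\Lambda=\mathrm{diag}(\delta_A,0,\delta_C)$. At $\epsilon=0$ the spectrum of $\Lambda$ in $\mathcal D$ is discrete, and its kernel is exactly this range. The gap persists for small $\epsilon$. Since $\Lambda$ is self-adjoint,

$$
\|(\lambda+i\epsilon^{-1}\Lambda)^{-1}Q\|=O(\epsilon)\quad\text{uniformly in real }\lambda. \tag{15}
$$

To find $\phi_\epsilon$, restrict to functions with $\phi(x,-y,z)=\overline{\phi(x,y,z)}$ that are even in $z$ in the cigar, or independent of $z$ in the waveguide. Then $\Pi\phi=\alpha e_A+i\beta e_B$ with $\alpha,\beta$ real. The equation

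$$
Q\phi=-\epsilon\Lambda^{-1}Q\,[f(\phi)-\nu_\epsilon\phi]
$$

is a contraction. Its solution is $O(\epsilon)$, together with its derivatives in $(\alpha,\beta,\nu_\epsilon)$. Up to errors of the same kind, the remaining equations and the normalization are

$$
\delta_A+41\alpha^2+12\beta^2=\nu_\epsilon=12\alpha^2+48\beta^2,\qquad \alpha^2+\beta^2=1.
$$

This is a nonsingular linear system for $(\alpha^2,\beta^2,\nu_\epsilon)$, with solution $(p,1-p,\nu)$. The implicit function theorem gives $\phi_\epsilon$ and $\nu_\epsilon=\nu+O(\epsilon)$.

Now return to all of $\mathcal D$. Write Eq. (14) for $w=\Psi-\phi_\epsilon$ as $w'=Lw+\mathcal N(w)$, where $L$ is real-linear and $\mathcal N$ contains the quadratic and cubic terms.

For real $\lambda$, Eq. (15) lets us eliminate the $Q$ component from $\lambda-L$. What remains is a real $6\times6$ matrix $\lambda-L_0+O(\epsilon)$, with an error that is continuous and uniform in $\lambda$. Its determinant changes sign within $O(\epsilon)$ of the simple eigenvalue $\sigma_0$. This gives a real eigenvalue $\sigma=\sigma_0+O(\epsilon)$, with an eigenvector $w_1$ within $O(\epsilon)$ of that of $L_0$. The same elimination gives

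$$
(j\sigma-L)^{-1}=(j\sigma_0-L_0)^{-1}\Pi+O(\epsilon)\quad\text{uniformly in integers } j\ge2. \tag{16}
$$

Following the parametrization method [17], we seek $w=\sum_{j\ge1}w_j\zeta^j$ with $\zeta=e^{\sigma\tau}$. The equation becomes

$$
w=\zeta w_1+\mathcal R\,\mathcal N(w),
$$

where $\mathcal R$ applies $(j\sigma-L)^{-1}$ to the coefficient of $\zeta^j$. Give the series the norm $\sum_j\|w_j\|\zeta_0^j$, for which products are bounded. By Eq. (16), $\mathcal R$ is bounded uniformly in $\epsilon$. The right side is therefore a contraction on the ball of radius $2\zeta_0\|w_1\|$, for a small $\zeta_0$ independent of $\epsilon$.

With $\mathcal R$ replaced by $(j\sigma_0-L_0)^{-1}\Pi$ and the data taken at $\epsilon=0$, the same contraction produces the Crow orbit. The two maps differ by $O(\epsilon)$, so their fixed points do too. This proves Eq. (13) up to a fixed time $\tau_0$ at which $\zeta\le\zeta_0/2$.

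On $[\tau_0,T]$ we use the standard averaging corrector,

$$
\Psi_{\rm app}=\Psi_0-\epsilon\Lambda^{-1}Qf(\Psi_0).
$$

It cancels the term $Qf(\Psi_0)$, so the residual of $\Psi_{\rm app}$ in Eq. (14) is $O(\epsilon)$, as is the $\tau$ derivative of that residual. The propagator $e^{-i\tau\Lambda/\epsilon}$ is an isometry of $\mathcal D$, and $f$ is locally Lipschitz. Duhamel's formula and Gronwall's inequality show that $\Psi$ continues to time $T$ with $\Psi-\Psi_{\rm app}=O(\epsilon)$. The same estimate, applied to the differentiated equation, gives $\Psi'-\Psi_{\rm app}'=O(\epsilon)$. ∎

*Proof of the theorem.* It remains to locate the zeros of $\Psi$. We use time intervals $\tau\le T$ on which $r$ and $N_B$ are bounded below. Let $\chi$ be $\Psi/G$, multiplied by the phase that puts $\Psi_0$ in the gauge of Eq. (8). On a fixed box, Eq. (13) controls $\chi$ and $\chi'$ in $C^4$.

We have $\partial_y\mathrm{Im}\chi>0$, so in a box tall enough in $y$ the set $\mathrm{Im}\chi=0$ is a graph over $(x,z)$. On this graph $\mathrm{Re}\chi$ equals

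$$
\Theta(x,z,\tau)=r\,[h_2(x)+\rho h(z)]+O(\epsilon).
$$

The function $\Theta$ is even and strictly convex in $x$, and is positive on the sides of a wide enough box. The vortex set is therefore determined by

$$
\theta(z,\tau)=\Theta(0,z,\tau)=r\,[\rho h(z)-1/\sqrt2]+O(\epsilon). \tag{17}
$$

Where $\theta<0$ there are two simple zeros in $x$. They are mirror images and have opposite unit circulation. Where $\theta>0$ there are none. An interval on which $\theta<0$, bounded by simple zeros of $\theta$, corresponds to one smooth closed ring. For $\phi_\epsilon$ we have $\rho=0$ and hence two lines. With Lemma 2 this proves (i).

For (ii), take $T$ from Lemma 1. If $\rho\le1/4$, then $\theta<0$ everywhere. If $\rho\ge1/4$, then $\theta_z$ is $C^1$-close to $-\sqrt2\,r\rho\sin z$, and it vanishes exactly at $z=0,\pi$ by symmetry. So $\theta$ decreases strictly on $[0,\pi]$, with $\theta(\pi,\tau)<0$.

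The vortex set is thus two disjoint lines, two lines touching once per period, or a chain of rings, according as $\theta(0,\tau)$ is negative, zero or positive. This number is negative at early times. It is positive at $T$, because $\rho(T)>1/2$. This proves (ii).

For (iii), rescale $A$ and $C$ by $\sqrt p$. The three-mode equations are then polynomial in $p$. At $p=0$ they leave $(A,B)=(1,i)$ fixed and reduce exactly to Eq. (7) for $C$. The series construction and its continuation depend continuously on $p$, including at $p=0$. Hence, for any fixed $T$,

$$
e^{-\sigma_0\tau}\rho\to1,\qquad e^{-\sigma_0\tau}\rho'\to\sigma_0
\qquad\text{uniformly on }\tau\le T\text{ as }p\to0, \tag{18}
$$

while $r/\sqrt p\to1$ and $N_B\to1$. For small $p$, then, $\rho$ increases monotonically through any prescribed finite range.

The polynomial $h_n$ has $(n-1)/2$ positive local maxima $z_i$ and as many negative local minima. Sonin's function $H_n^2+(\partial_zH_n)^2/2n$ has derivative $2z(\partial_zH_n)^2/n$, so the values of $|h_n|$ at its critical points increase strictly with $|z|$ [18]. Since $h_n$ is odd, exactly one point of each critical pair $\pm z$ is a maximum. The thresholds

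$$
\rho_i=\frac1{\sqrt2\,h_n(z_i)}
$$

are therefore distinct. They are reached in order of decreasing $|z_i|$, on alternating sides.

Choose $T$ so that $\rho(T)$ exceeds all the $\rho_i$. Choose the box so long that $\theta$ becomes positive at its end $z>0$ before the first threshold. A cap joining the two lines enters through that face, which involves no reconnection.

Once $\rho$ is large enough for $\theta$ to vanish anywhere in the box, $\theta$ has exactly the nondegenerate critical points of $h_n$, up to $O(\epsilon)$. Its minima stay negative. By Eqs. (13), (17) and (18), each maximum crosses zero exactly once, with positive speed, at a time $\tau_i\simeq\sigma_0^{-1}\ln\rho_i$. Each crossing adds one bounded interval to $\{\theta<0\}$, and hence one ring. One further interval reaches the end $z<0$ of the box and gives the open arc.

Near a crossing, located at $\tilde z_i=z_i+O(\epsilon)$, the leading terms of $\Theta$ are

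$$
c_1x^2-c_2(z-\tilde z_i)^2+c_3(\tau-\tau_i),\qquad c_1,c_2,c_3>0.
$$

This is the familiar hyperbolic reconnection [19,20], with a gap proportional to $|\tau-\tau_i|^{1/2}$ on both sides. ∎

The final rings are transverse zeros, so they survive small perturbations of the wavefunction. The flow is continuous in the norm $\|\cdot\|$ also without parity restrictions. Consequently, *every neighborhood of the dipole contains an open set of initial states that develop rings*.

Finally, we translate the result into laboratory units, to leading order in $g$. With $\ell=\sqrt{\hbar/M\omega_x}$, the vortex separation is $\sqrt2\,\ell$ and the Crow wavelength in the waveguide is $\pi\ell$. The largest growth rate in the band is

$$
\epsilon|\kappa|\,\omega_x=\frac{J\,|4-7p|}{8}\,g\,\omega_x .
$$

The cores have axis ratio $\sqrt{p/(1-p)}$. By Eqs. (7) and (8), the fastest mode bends the lines in planes inclined to the plane of the dipole at an angle $\beta$ with $\tan\beta=\sqrt{p/(1-p)}$. Table I evaluates these formulas.

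**Table I.** Waveguide dipoles. The last column is the fraction of the band $|\Delta|<\kappa$ for which ring formation is proved.

| $p$ | core axis ratio | maximal rate $/\,g\omega_x$ | $\beta$ | fraction of band |
|---|---|---|---|---|
| 1/10 | 0.33 | 0.41 | 18° | 0.56 |
| 1/5 | 0.50 | 0.33 | 27° | 0.50 |
| 1/3 | 0.71 | 0.21 | 35° | 0.35 |
| 2/5 | 0.82 | 0.15 | 39° | 0.19 |

An experiment would populate $e_A$ and $e_B$ in quadrature and seed $e_C$ weakly. For $^{87}$Rb with $\omega_x=2\pi\times100$ Hz, the separation is $1.5\,\mu$m and the wavelength is $3.4\,\mu$m. At $g=0.2$ and $p=1/5$, the leading-order $e$-folding time is about 24 ms. This is only an estimate, since the proof gives no numerical value for the admissible $g$.

We have shown that the Crow instability of a trapped vortex dipole leads to reconnection and rings in the full Gross-Pitaevskii equation, however small the seed. In the cigar the number of rings is $(n-1)/2$, where $n\simeq2\omega_x/\omega_z$. For $n=11$, that is $\omega_z/\omega_x\simeq0.18$, five rings form, starting from the ends. For large $\rho$, Eq. (8) shows that they open into lines parallel to $x$. The simulations of Ref. [7], at aspect ratio $0.2$, also show five loops, formed first at the ends and later appearing as lines along $x$. They are in a strongly interacting, axially symmetric trap, so we note this resemblance without claiming to have derived it.

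Our theorem requires weak coupling and a transverse frequency ratio near two. It does not exclude competing instabilities, and it does not describe the eventual decay into sound. Extending the proof to the thin vortices of the Thomas-Fermi regime remains open. The argument of Lemma 1 suggests looking there for a quantity that increases for as long as the two lines stay apart.

---

[1] S. C. Crow, AIAA J. **8**, 2172 (1970).

[2] T. Leweke and C. H. K. Williamson, J. Fluid Mech. **360**, 85 (1998).

[3] T. W. Neely *et al.*, Phys. Rev. Lett. **104**, 160401 (2010).

[4] D. V. Freilich *et al.*, Science **329**, 1182 (2010).

[5] E. A. Kuznetsov and J. J. Rasmussen, Phys. Rev. E **51**, 4479 (1995).

[6] N. G. Berloff and P. H. Roberts, J. Phys. A **34**, 10057 (2001).

[7] T. P. Simula, *Crow instability in trapped Bose-Einstein condensates*, arXiv:1107.3379.

[8] S. Gautam, *Crow instability in unitary Fermi gas*, arXiv:1206.1825.

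[9] S. B. Prasad, N. G. Parker and A. W. Baggaley, *Crow instability of vortex lines in dipolar superfluids*, arXiv:2407.04177.

[10] Z. Lin, Z. Wang and C. Zeng, *Stability of traveling waves of nonlinear Schrödinger equation with nonzero condition at infinity*, arXiv:1405.2583.

[11] A. Enciso and D. Peralta-Salas, *Approximation theorems for the Schrödinger equation and quantum vortex reconnection*, arXiv:1905.02467.

[12] L.-C. Crasovan, V. M. Pérez-García, I. Danaila, D. Mihalache and L. Torner, *Three-dimensional parallel vortex rings in Bose-Einstein condensates*, Phys. Rev. A (2004).

[13] S. Middelkamp *et al.*, *Emergence and stability of vortex clusters in Bose-Einstein condensates: a bifurcation approach near the linear limit*, arXiv:1012.1840.

[14] J. Stockhofe *et al.*, *Impact of anisotropy on vortex clusters and their dynamics*, arXiv:1011.5350.

[15] R. N. Bisset *et al.*, *On the bifurcation and stability of single and multiple vortex rings in three-dimensional Bose-Einstein condensates*, arXiv:1507.07606.

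[16] N. Ben Abdallah, F. Castella and F. Méhats, J. Differential Equations **245**, 154 (2008).

[17] X. Cabré, E. Fontich and R. de la Llave, Indiana Univ. Math. J. **52**, 283 (2003).

[18] G. Szegő, *Orthogonal Polynomials* (American Mathematical Society), Chap. 7.

[19] I. Bialynicki-Birula, Z. Bialynicka-Birula and C. Śliwa, Phys. Rev. A **61**, 032110 (2000).

[20] S. Nazarenko and R. West, J. Low Temp. Phys. **132**, 1 (2003).
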